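\documentclass[11pt,reqno]{amsart}

\usepackage{mathtools,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\dist}{\operatorname{dist}}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\set}{\lbrace}{\rbrace}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\title{A solution to Klee's problem on smooth tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46B20, Secondary 46B26, 52A07}
\keywords{Banach space, tiling, smooth convex body, transfinite recursion}

\begin{document}

\begin{abstract}
We construct an infinite-dimensional Banach space which is a disjoint union of
bounded closed convex bodies, each of them G\^ateaux smooth and locally
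uniformly rotund. The space and the bodies are built together by a transfinite
recursion, in which every uncovered point receives a new coordinate and a new
body. We also prove that the bodies cannot be balls: no G\^ateaux smooth Banach
space of dimension at least two is tiled by closed balls.
\end{abstract}

\maketitle

\section{Introduction}
Klee's problem on smooth tilings asks whether a Banach space of dimension at
least two can be tiled by bounded smooth convex bodies. It goes back to the work
of Klee \cite{klee1986} and of Klee, Maluta and Zanco \cite{kmz1986} in 1986.
Here a \emph{body} is a closed convex set with nonempty interior, and a
\emph{tiling} is a cover by bodies with pairwise disjoint interiors. A body $T$
is \emph{smooth}, or G\^ateaux smooth, if it has exactly one supporting
hyperplane at each boundary point. It is \emph{locally uniformly rotund} (LUR)
if $y_n\to y$ whenever $y\in\partial T$, $y_n\in T$, and
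$\dist((y+y_n)/2,\partial T)\to0$.

Klee showed that $\ell_1(\Gamma)$, for suitable uncountable $\Gamma$, is a
disjoint union of closed unit balls \cite{klee1981}. Klee and Tricot excluded
bounded smooth tilings of separable Banach spaces \cite{klee-tricot1987}.
De~Bernardi and Vesel\'y excluded, in all Banach spaces of dimension at least
two, tilings by bounded Fr\'echet smooth bodies and tilings by LUR balls
\cite{dv2017}. They also tiled some spaces $\ell_1(\Gamma)$ by disjoint bounded
LUR bodies. Those spaces cannot serve for the smooth problem, since by a theorem
of Day they contain no bounded smooth body \cite{day1955}. For recent variants
of Klee's construction, see \cite{drs2025,ks2026}. To our knowledge, the
G\^ateaux smooth case has remained open, both for general bodies and for balls.

We settle both questions, and the answers are opposite.

\begin{theorem}\label{thm:tiling}
There is a Banach space $X$ of density $2^{\aleph_0}$ which is the union of a
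family of pairwise disjoint, smooth, LUR bodies. Each of these bodies contains a
ball of radius $1/1280$ and lies in a ball of radius $1$.
\end{theorem}

\begin{theorem}\label{thm:balls}
A Banach space of dimension at least two whose unit ball is smooth has no tiling
by closed balls, even if their radii are allowed to vary.
\end{theorem}

Thus in Theorem~\ref{thm:tiling} the space cannot be separable, the bodies
cannot be Fr\'echet smooth, and they cannot be balls of one equivalent norm.

The proof of Theorem~\ref{thm:tiling} adapts the method of protected extensions
in Ishiki's counterexample to Scottish Book Problem~155 \cite{ishiki2026}.
Spending one new coordinate on each missing point is already a feature of
\cite{klee1981}. From \cite{ishiki2026} we take the idea of building the ambient
space during the recursion, and of protecting the old structure by coherent norm
one retractions and by a collar in which the new coordinate has no effect. There
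the collars keep a map injective when increasing unions are completed. Here they
keep the tiles and the norm smooth.

The new difficulty is that the collars cannot have a fixed width. A new tile,
pointing in the direction $e_\beta$, may have to start extremely close to an old
tile $T_\gamma$. To avoid it, $T_\gamma$ must bend sharply in that direction
outside a very thin collar, of width $g(\gamma,\beta)$. Allowing arbitrary sums
of such bends would lead back to $\ell_1(\Gamma)$. We allow only the sums that
disjointness requires. A lower bound on the widths then yields a smooth norm at
every completed stage. A second difficulty is to make the new tile smooth at the
point it is meant to cover. We give each tile only half of the slopes of its
older neighbours, and deduce that the slopes die out near every uncovered point.

The underlying norm is modelled on the examples of Talagrand
\cite{talagrand1979} and Rezni\v{c}enko (see \cite{fabian1997}). Its renorming
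uses Mercourakis's version of Day's norm \cite{mercourakis1987}, Troyanski's LUR
formula, and the John--Zizler device of summing smooth approximations
(see \cite{dgz1993}). We prove the versions needed here, because they must be
compatible with the recursion.

\medskip
\noindent\textbf{Organization.}
Section~\ref{sec:tools} gives two ways of producing smooth convex functions.
Section~\ref{sec:coherent} builds the spaces and shows that smoothness survives
completion. Section~\ref{sec:extension} adds one tile.
Section~\ref{sec:tiling} runs the recursion and proves
Theorem~\ref{thm:tiling}. Section~\ref{sec:balls}, which is independent of the
construction, proves Theorem~\ref{thm:balls} and ends with
Problem~\ref{prob:rotund}.

\medskip
\noindent\textbf{Conventions and notation.}
Scalars are real. A convex function $f$ is called smooth if it is continuous and
G\^ateaux differentiable everywhere, and $f'$ is its derivative. We put
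\[
\Delta_f(y,z)=f(y)+f(z)-2f\bigl((y+z)/2\bigr)\ge0.
\]
An ordinal is the set of smaller ordinals. The coordinate vectors are
$e_\alpha$, and $P_E$ is the coordinate projection onto a set $E$ of indices.

\medskip
\noindent\textbf{Use of AI.}
This paper was written by an AI system and has not been refereed.

\section{Convex and linear tools}\label{sec:tools}
Recall that a continuous convex function is G\^ateaux differentiable exactly
where it has a single subgradient. In Section~\ref{sec:balls} we use the
following case of the Br{\o}ndsted--Rockafellar theorem \cite{br1965}. Let $T$
be a closed convex subset of a Banach space $Y$, and let $y\in T$ and
$\phi\in Y^*$ satisfy $\phi(y)\ge\sup_T\phi-\varepsilon$. Then there are
$z\in T$ and $\psi\in Y^*$ such that
\begin{equation}\label{eq:br}
\norm{z-y}\le\sqrt\varepsilon,\qquad
\norm{\psi-\phi}\le\sqrt\varepsilon,\qquad
\psi(z)=\sup\nolimits_T\psi.
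\end{equation}

\begin{lemma}\label{lem:max}
Let $Y$ be a Banach space and let $K\subset Y^*$ be nonempty, convex and
weak$^*$ compact. Let $h\colon K\to[0,\infty)$ be strictly convex and weak$^*$
lower semicontinuous. Then
\[
f(y)=\max_{\phi\in K}\bigl(\phi(y)-h(\phi)\bigr)
\]
is smooth and convex, and $f'(y)$ is the unique maximizer.
\end{lemma}

\begin{proof}
The function $f$ is convex and Lipschitz. Extend $h$ by $+\infty$ outside $K$.
By the Fenchel--Moreau theorem, $h$ is the conjugate of $f$. Hence the
subgradients of $f$ at $y$ are the maximizers. A maximizer exists by
compactness, and it is unique by strict convexity.
\end{proof}

The next lemma will round off a new tile at the point which it covers.

\begin{lemma}\label{lem:vertex}
Let $Y$ be a Banach space with strictly convex dual. Let $\phi_i\in Y^*$ and
$\delta_i>0$ be families with $\norm{\phi_i}\le20$. For $k\ge1$, let $K_k$ be
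the weak$^*$ closed convex hull of
$\set{0}\cup\set{\pm\phi_i\mid\delta_i\le2^{-k}}$. Assume that
$\bigcap_kK_k=\set{0}$. Then there is a smooth convex $20$-Lipschitz function
$\omega\colon Y\to[0,\infty)$ with $\omega(0)=0$ such that, for all $u$, $i$
and $k$,
\begin{align}
\omega(u)&\ge\abs{\phi_i(u)}-\delta_i/5,\label{eq:vertex-lower}\\
\dist(\omega'(u),K_k)^2&\le80000\cdot2^k\norm{u}.\label{eq:vertex-slope}
\end{align}
\end{lemma}

\begin{proof}
On $K=\set{\phi\in Y^*\mid\norm{\phi}\le20}$, define
\[
h(\phi)=\frac1{4000}\sum_{k\ge1}2^{-k}\dist(\phi,K_k)^2.
\]
Since $K_k$ is convex and weak$^*$ compact, the distances are attained, and $h$
is convex and weak$^*$ lower semicontinuous. Suppose that
$\Delta_h(\phi,\psi)=0$. Fix $k$, and let $a,b\in K_k$ be nearest points to
$\phi,\psi$. Then equality holds throughout in
\[
\dist\Bigl(\frac{\phi+\psi}2,K_k\Bigr)^2
\le\norm[\Big]{\frac{(\phi-a)+(\psi-b)}2}^2
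\le\frac{\norm{\phi-a}^2+\norm{\psi-b}^2}2.
\]
Strict convexity of $Y^*$ gives $\phi-a=\psi-b$, so $(\phi-\psi)/2\in K_k$.
As $k$ is arbitrary, $\phi=\psi$. Thus $h$ is strictly convex.

Let $\omega$ be the function given by Lemma~\ref{lem:max}. It is $20$-Lipschitz.
Since $h\ge0=h(0)$, we have $\omega\ge0=\omega(0)$. Only the indices $k$ with
$2^{-k}<\delta_i$ contribute to $h(\pm\phi_i)$. Hence
$h(\pm\phi_i)\le400\cdot2\delta_i/4000=\delta_i/5$, which proves
\eqref{eq:vertex-lower}. Finally,
$h(\omega'(u))=\omega'(u)(u)-\omega(u)\le20\norm{u}$, which proves
\eqref{eq:vertex-slope}.
\end{proof}

\section{Coherent completed spaces}\label{sec:coherent}
We first fix the schedule. Let $\kappa=2^{\aleph_0}$, viewed as an initial
ordinal. The space $\ell_2(\kappa)$ has cardinality $\kappa$. Each of its
vectors has support bounded in $\kappa$, because $\kappa$ has uncountable
cofinality. Enumerate the vectors in order type $\kappa$, and assign to each in
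turn an unused ordinal above its support. Assign the zero vector to the
remaining ordinals. We obtain a list $(x_\alpha)_{\alpha<\kappa}$ of all vectors
of $\ell_2(\kappa)$ such that
\begin{equation}\label{eq:schedule}
x_\alpha(\beta)=0\qquad\text{for }\beta\ge\alpha.
\end{equation}

A \emph{system of length} $\lambda\le\kappa$ consists of a set $I\subset\lambda$
and numbers $g(\gamma,\alpha)\in(0,1]$, given for $\gamma<\alpha$ in $I$. We
require that the vectors $x_\alpha$, $\alpha\in I$, are distinct, and that
\begin{equation}\label{eq:width}
8g(\gamma,\alpha)\ge
\min\set[\big]{1,\ \norm{x_\alpha-x_\gamma}_2^2-x_\alpha(\gamma)}.
\end{equation}
Throughout this section, a system of length $\lambda$ is fixed. For
$\beta\le\lambda$, its restriction to $I\cap\beta$ is a system of length $\beta$.

\subsection{Chains}
Let $\gamma\in I$. A \emph{$\gamma$-chain} is a finite set
$A\subset I\cap(\gamma,\lambda)$ such that
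\[
\sum_{\alpha\in A}g(\gamma,\alpha)\le3
\qquad\text{and}\qquad
x_\beta(\alpha)>g(\gamma,\alpha)\quad\text{for all }\alpha<\beta\text{ in }A.
\]
A \emph{chain} is a set which is empty or is a $\gamma$-chain for some $\gamma$.
Subsets of $\gamma$-chains are $\gamma$-chains. For $y\in\ell_2(\lambda)$, put
\[
\norm{y}_0=\max\set[\Big]{\norm{y}_2,\
\sup_{A\text{ a chain}}\sum_{\alpha\in A}\abs{y(\alpha)}}.
\]
Let $X_\lambda$ be the closure of the finitely supported vectors in the Banach
space $\set{y\in\ell_2(\lambda)\mid\norm{y}_0<\infty}$. The vectors $e_\alpha$
form a normalized $1$-unconditional basis of $X_\lambda$. We identify
$\phi\in X_\lambda^*$ with the family $\phi(\alpha)=\phi(e_\alpha)$.

For $\beta\le\lambda$, the chains of the restricted system are the chains
contained in $\beta$. Consequently,
\begin{equation}\label{eq:initial}
X_\beta=P_\beta X_\lambda=X_\lambda\cap\ell_2(\beta).
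\end{equation}
We regard $X_\beta^*$ as a subspace of $X_\lambda^*$ through extension by zero.
We call a function constructed from the system \emph{coherent} if its
restriction to each $X_\beta$ is the function constructed in the same way from
the restricted system. For example, $\norm{\cdot}_0$ is coherent.

For $\alpha\in I$ and $j\ge1$, let $m_j(\alpha)$ be the least positive integer
such that
\[
m_j(\alpha)\ge1/g(\gamma,\alpha)
\qquad\text{for all }\gamma\in I\text{ with }x_\alpha(\gamma)\ge1/j.
\]
There are finitely many such $\gamma$, and all are below $\alpha$. For
$\alpha\in\lambda\setminus I$, put $m_j(\alpha)=1$.

\begin{lemma}\label{lem:weakly-null}
Let $\alpha_n<\lambda$ be distinct, and assume that
$\sup_nm_j(\alpha_n)<\infty$ for each $j$. Then $e_{\alpha_n}\to0$ weakly in
$X_\lambda$.
\end{lemma}

\begin{proof}
Let $L$ be the set of $\phi\in\set{-1,0,1}^\lambda$ such that every finite
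subset of the support of $\phi$ is a chain. It is compact, and $X_\lambda$
embeds isometrically in $\ell_2(\lambda)\oplus_\infty C(L)$ in the natural way.
Bounded pointwise null sequences in $C(L)$ are weakly null. It therefore
suffices to show that no member of $L$ has infinitely many $\alpha_n$ in its
support.

Suppose otherwise. After passing to a subsequence, $\alpha_1<\alpha_2<\cdots$,
and for each $p$ the set $\set{\alpha_1,\dots,\alpha_p}$ is a $\gamma_p$-chain
for some $\gamma_p<\alpha_1$. By \eqref{eq:schedule},
\begin{equation}\label{eq:chain-distance}
g(\gamma_p,\alpha_i)<x_{\alpha_n}(\alpha_i)
\le\norm{x_{\alpha_n}-x_{\gamma_p}}_2
\qquad\text{for }i<n\le p.
\end{equation}

Assume first that $\gamma_p=\gamma$ for infinitely many $p$. Then
$\sum_ng(\gamma,\alpha_n)\le3$, so $g(\gamma,\alpha_n)\to0$. Put
$c=g(\gamma,\alpha_1)$. By \eqref{eq:width} and \eqref{eq:chain-distance}, we
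have $x_{\alpha_n}(\gamma)\ge c^2/2$ for large $n$. For $j\ge2/c^2$, this gives
$m_j(\alpha_n)\ge1/g(\gamma,\alpha_n)\to\infty$, contrary to the hypothesis.

Assume now that each value of $\gamma_p$ occurs finitely often. Then
$x_{\alpha_n}(\gamma_p)\to0$ as $p\to\infty$, for every $n$. Restrict $p$ to a
subsequence along which all limits $g_n=\lim_pg(\gamma_p,\alpha_n)$ exist.
We have $\sum_ng_n\le3$, and \eqref{eq:width} gives
\begin{equation}\label{eq:owners}
\limsup_p\norm{x_{\alpha_n}-x_{\gamma_p}}_2^2\le8g_n
\qquad\text{whenever }8g_n<1.
\end{equation}
Together with \eqref{eq:chain-distance}, this shows that $g_i^2\le8g_n$ for
fixed $i$ and all large $n$. Hence every $g_i$ is zero. By \eqref{eq:owners},
$x_{\gamma_p}$ converges in $\ell_2(\lambda)$ both to $x_{\alpha_1}$ and to
$x_{\alpha_2}$. These vectors are distinct, a contradiction.
\end{proof}

\subsection{Smoothness after completion}
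The following proposition holds for every length $\lambda$. In particular, it
takes care of the limit ordinals in the recursion.

\begin{proposition}\label{prop:norm}
There are a norm $\norm{\cdot}$ and a smooth convex function $\rho$ on
$X_\lambda$, both coherent and invariant under changes of signs of coordinates,
with the following properties.
\begin{enumerate}[label=\textup{(N\arabic*)}]
\item\label{item:dual}
We have $\norm{y}_0\le\norm{y}\le2\norm{y}_0$, and the dual norm of
$\norm{\cdot}$ is strictly convex.
\item\label{item:growth}
We have $\norm{y}^2\le\rho(y)\le2\norm{y}^2$ and $\norm{\rho'(y)}\le8\norm{y}$.
\item\label{item:lur}
If $(y_n)$ is bounded and $\Delta_\rho(y,y_n)\to0$, then $\norm{y_n-y}\to0$.
\end{enumerate}
\end{proposition}

\begin{proof}
For a finite sequence $s=(s_1,\dots,s_j)$ of positive integers and $k\ge1$, put
\[
\Gamma_s=\set{\alpha<\lambda\mid m_i(\alpha)=s_i\text{ for }i\le j},
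\qquad
S_{s,k}(\phi)=\sup_{\substack{E\subset\Gamma_s\\ \#E\le k}}
\sum_{\alpha\in E}\phi(\alpha)^2.
\]
Fix numbers $c_{s,k}>0$, independent of the system, with $\sum kc_{s,k}\le3$.
Write $\norm{\cdot}_0$ also for its dual norm, and define a norm on
$X_\lambda^*$ by
\[
4\norm{\phi}^2=\norm{\phi}_0^2+\sum_{s,k}c_{s,k}S_{s,k}(\phi).
\]
It is weak$^*$ lower semicontinuous and lies between $\norm{\phi}_0/2$ and
$\norm{\phi}_0$. So it is dual to a norm on $X_\lambda$ with the bounds in
\ref{item:dual}. The formula is invariant under changes of signs, and on
$X_\beta^*$ it agrees with the formula for the restricted system. The norm of a
vector of $X_\beta$ can therefore be computed from $X_\beta^*$ alone, which
proves coherence.

Suppose that the dual sphere contains a nontrivial segment. Each $S_{s,k}$ is
then affine on it. Choose a coordinate $\mu$ which is not constant on the
segment, and an inner point $\chi$ of the segment with $\chi(\mu)\ne0$.
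For some $j$, with $s=(m_1(\mu),\dots,m_j(\mu))$, the set
\[
E=\set{\alpha\in\Gamma_s\mid\abs{\chi(\alpha)}\ge\abs{\chi(\mu)}}
\]
is finite. Otherwise we could pick distinct indices $\alpha_j$ from these sets,
contradicting Lemma~\ref{lem:weakly-null}. Let $k=\#E$. The function
$\phi\mapsto\sum_{\alpha\in E}\phi(\alpha)^2$ is at most $S_{s,k}$ and equals it
at $\chi$. It is strictly convex on the segment, because $\mu\in E$. So
$S_{s,k}$ is not affine there. This contradiction proves \ref{item:dual}.

For $k\ge0$ and $j,p\ge1$, define
\begin{gather*}
R_{k,j}(y)=\sup_{\#E\le k}
\bigl(\norm{P_Ey}_2^2+j^{-1}\norm{y-P_Ey}^2\bigr),\\
R(y)=\norm{y}_2^2+\sum_{k,j}2^{-k-j}R_{k,j}(y),
\qquad
R_p(y)=\inf_{z\in X_\lambda}\bigl(R(z)+p\norm{y-z}^2\bigr),\\
\rho(y)=\norm{y}^2+\frac15\sum_{p\ge1}2^{-p}R_p(y).
\end{gather*}
These functions are convex and invariant under changes of signs. They are
coherent, since for $y\in X_\beta$ we may replace $E$ by $E\cap\beta$ and $z$ by
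$P_\beta z$. The function $R$ is the square of a norm, and
$R(y)\le5\norm{y}^2$. The triangle and Cauchy--Schwarz inequalities give
\begin{equation}\label{eq:envelope}
R_p\le R\le(1+5/p)R_p.
\end{equation}
The conjugate $R^*+\norm{\cdot}^2/(4p)$ of $R_p$ is strictly convex, so $R_p$ is
smooth. The function $\norm{\cdot}^2$ is smooth by \ref{item:dual}. The $R_p$
are uniformly Lipschitz on bounded sets, so $\rho$ is smooth by dominated
convergence. The first part of \ref{item:growth} is now clear. The second
follows from $\rho'(0)=0$ and from
$\rho'(y)(v)\le\rho(y+v)\le8\norm{y}^2$ for $\norm{v}=\norm{y}$.

Let $y,y_n$ be as in \ref{item:lur}. Then $\Delta_{R_p}(y,y_n)\to0$ for each
$p$, and so $\Delta_R(y,y_n)\to0$ by \eqref{eq:envelope}. Hence
$\norm{y_n-y}_2\to0$ and $\Delta_{R_{k,j}}(y,y_n)\to0$ for all $k,j$.
Given $\varepsilon>0$, choose $\eta>0$ such that
$E=\set{\alpha\mid\abs{y(\alpha)}>\eta}$ satisfies
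$\norm{y-P_Ey}<\varepsilon$. Put $k=\#E$. There is $c>0$ such that
$\norm{P_{E'}y}_2^2\le\norm{P_Ey}_2^2-c$ for every other set $E'$ with
$\#E'\le k$. Thus, for a large fixed $j$ and all large $n$, the supremum
defining $R_{k,j}((y+y_n)/2)$ is attained at $E$. For these $n$,
\[
\bigl(\norm{y-P_Ey}-\norm{y_n-P_Ey_n}\bigr)^2\le2j\,\Delta_{R_{k,j}}(y,y_n).
\]
Since $P_E(y_n-y)\to0$, we obtain $\limsup_n\norm{y_n-y}\le2\varepsilon$.
\end{proof}

From now on, $X_\lambda$ carries the norm $\norm{\cdot}$. The inclusions
$X_\beta\subset X_\lambda$ and $X_\beta^*\subset X_\lambda^*$ are isometric, and
the retractions $P_\beta$ are $1$-Lipschitz.

\subsection{Collars}
For $\gamma\in I$, let $C_\gamma$ be the weak$^*$ closed convex hull of the
indicator functions $1_A$ of the $\gamma$-chains. It lies in the dual unit ball
and is stable under coordinate projections. Each $\phi\in C_\gamma$ is supported
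on $I\cap(\gamma,\lambda)$, and satisfies $0\le\phi\le1$ and
$\sum_\alpha g(\gamma,\alpha)\phi(\alpha)\le3$. Therefore
\[
h_\gamma(\phi)=\sum_{\alpha\in I\cap(\gamma,\lambda)}
g(\gamma,\alpha)\bigl(\phi(\alpha)+\phi(\alpha)^2\bigr)
\]
is finite, strictly convex and weak$^*$ lower semicontinuous on $C_\gamma$.
By Lemma~\ref{lem:max},
\[
Q_\gamma(y)=\max_{\phi\in C_\gamma}\bigl(\phi(y)-h_\gamma(\phi)\bigr)
\]
is a smooth convex $1$-Lipschitz function from $X_\lambda$ to $[0,\infty)$.
It ignores a later coordinate inside its collar, and bends outside the collar.

\begin{lemma}\label{lem:collar}
Let $\gamma\in I$ and $y\in X_\lambda$.
\begin{enumerate}[label=\textup{(C\arabic*)}]
\item\label{item:collar}
If $Q_\gamma'(y)(e_\alpha)\ne0$, then $\alpha\in I\cap(\gamma,\lambda)$ and
$y(\alpha)>g(\gamma,\alpha)$. The function $Q_\gamma$ is coherent for lengths
greater than $\gamma$, and it vanishes on $X_{\gamma+1}$.
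\item\label{item:bend}
Let $\beta\in I\cap(\gamma,\lambda)$. If $x_\beta,x_\gamma\in X_\lambda$ and
$\norm{x_\beta-x_\gamma}\le2$, then
\[
Q_\gamma(y)\ge Q_\gamma(x_\beta)+Q_\gamma'(x_\beta)(y-x_\beta)
+y(\beta)-2g(\gamma,\beta).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
If $\phi\in C_\gamma$, $\phi(\alpha)>0$ and $y(\alpha)\le g(\gamma,\alpha)$,
then deleting the coordinate $\alpha$ of $\phi$ strictly increases
$\phi(y)-h_\gamma(\phi)$. This proves the first assertion. For $y\in X_\beta$,
the maximizer is thus supported on $\beta$. The rest of \ref{item:collar}
follows.

For \ref{item:bend}, let $\phi=Q_\gamma'(x_\beta)$. By \ref{item:collar} and
\eqref{eq:schedule}, it is supported on
\[
E=\set{\alpha\in I\cap(\gamma,\beta)\mid x_\beta(\alpha)>g(\gamma,\alpha)}.
\]
Projecting onto $E$, we see that $\phi$ is in the weak$^*$ closed convex hull of
the functions $1_A$ for $\gamma$-chains $A\subset E$. For such $A$,
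\[
\sum_{\alpha\in A}g(\gamma,\alpha)\le\sum_{\alpha\in A}x_\beta(\alpha)
=\sum_{\alpha\in A}(x_\beta-x_\gamma)(\alpha)\le2.
\]
Hence $A\cup\set{\beta}$ is a $\gamma$-chain. It follows that
$\phi+1_{\set{\beta}}\in C_\gamma$. The value of $h_\gamma$ at this functional
is $h_\gamma(\phi)+2g(\gamma,\beta)$, and using it in the definition of
$Q_\gamma(y)$ proves the inequality.
\end{proof}

\section{A protected one tile extension}\label{sec:extension}
We now describe the data carried by the recursion. Consider a system of length
$\lambda$ with $x_\gamma\in X_\gamma$ for all $\gamma\in I$. For each
$\gamma\in I$, let $\omega_\gamma\colon X_\gamma\to[0,\infty)$ be a smooth
convex $20$-Lipschitz function with $\omega_\gamma(0)=0$. On $X_\lambda$, put
\begin{equation}\label{eq:tile-function}
F_\gamma(y)=\rho(y-x_\gamma)+\omega_\gamma(P_\gamma y-x_\gamma)
+2Q_\gamma(y)-y(\gamma),
\end{equation}
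and let $T_\gamma=\set{y\in X_\lambda\mid F_\gamma(y)\le0}$.
The function $F_\gamma$ is smooth, convex, and coherent for lengths greater than
$\gamma$. It satisfies $F_\gamma(x_\gamma)=0$ and
\begin{equation}\label{eq:coercive}
F_\gamma(y)\ge\norm{y-x_\gamma}^2-y(\gamma)
\ge\norm{y-x_\gamma}^2-\norm{y-x_\gamma}.
\end{equation}
In particular, $T_\gamma$ lies in the ball of radius $1$ about $x_\gamma$.
By \ref{item:growth},
\begin{equation}\label{eq:slope}
\norm{F_\gamma'(y)}\le16+20+2+1<40
\qquad\text{if }\norm{y-x_\gamma}\le2.
\end{equation}
The sign invariance of $\rho$ and \ref{item:collar} also give
\begin{equation}\label{eq:support}
F_\gamma'(y)\in X_\beta^*
\qquad\text{if }\gamma<\beta\le\lambda\text{ and }y\in X_\beta.
\end{equation}
So this derivative does not depend on the space in which it is computed.

These data form a \emph{stage of length} $\lambda$ if the following hold for
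every $\beta<\lambda$.
\begin{enumerate}[label=\textup{(S\arabic*)}]
\item\label{item:active}
We have $\beta\in I$ if and only if $x_\beta\in X_\beta$ and
$F_\gamma(x_\beta)>0$ for all $\gamma\in I\cap\beta$.
\item\label{item:widths}
If $\beta\in I$, then $8g(\gamma,\beta)=\min\set{1,F_\gamma(x_\beta)}$ for all
$\gamma\in I\cap\beta$.
\item\label{item:vertex}
If $\beta\in I$, then $\omega_\beta$ satisfies \eqref{eq:vertex-lower} and
\eqref{eq:vertex-slope} on $X_\beta$ for the families
\[
\phi_\gamma=\tfrac12F_\gamma'(x_\beta),\qquad
\delta_\gamma=F_\gamma(x_\beta),
\]
indexed by the $\gamma\in I\cap\beta$ with $\norm{x_\beta-x_\gamma}\le2$.
\end{enumerate}
We write $K_k^\beta$ for the sets $K_k$ which Lemma~\ref{lem:vertex} associates
with the families in \ref{item:vertex}.

\begin{lemma}\label{lem:disjoint}
In every stage, the sets $T_\gamma$, $\gamma\in I$, are pairwise disjoint.
\end{lemma}

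\begin{proof}
Let $\gamma<\beta$ belong to $I$. If $\norm{x_\beta-x_\gamma}>2$, the two sets
lie in disjoint balls. Otherwise, put $\delta=F_\gamma(x_\beta)>0$ and
$\phi=F_\gamma'(x_\beta)$, and let $y\in X_\lambda$. Apply \ref{item:bend} to
the third term of \eqref{eq:tile-function} and convexity to the other terms.
Since $4g(\gamma,\beta)\le\delta/2$, we get
\[
F_\gamma(y)\ge\delta/2+\phi(y-x_\beta)+2y(\beta).
\]
By \eqref{eq:support}, $\phi(y-x_\beta)=\phi(P_\beta y-x_\beta)$. Hence
\eqref{eq:vertex-lower} gives
\[
F_\beta(y)\ge\tfrac12\abs{\phi(y-x_\beta)}-\delta/5-y(\beta).
\]
Therefore $F_\gamma(y)+2F_\beta(y)\ge\delta/10>0$, and
$y\notin T_\gamma\cap T_\beta$.
\end{proof}

To cover a further point by a smooth tile, we must verify the hypothesis of
Lemma~\ref{lem:vertex}. This is where the factor $1/2$ in \ref{item:vertex} is
decisive.

\begin{lemma}\label{lem:decay}
Consider a stage of length $\lambda$ and a point $x\in X_\lambda$ which belongs
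to no $T_\gamma$. Fix $\mu<\lambda$. For $0<\delta<1$, put
\[
a(\delta)=\sup\set[\big]{\abs{F_\gamma'(y)(e_\mu)}\mid
\gamma\in I,\ \norm{y-x}\le\delta,\ F_\gamma(y)\le\delta},
\]
where $y$ ranges over $X_\lambda$ and $\sup\varnothing=0$. Then
$a(\delta)\to0$ as $\delta\to0$.
\end{lemma}

\begin{proof}
By \eqref{eq:coercive} and \eqref{eq:slope}, $a(\delta)$ is finite. It decreases
to a limit $a$ as $\delta$ decreases to zero. Suppose that $a>0$. Choose
$\gamma_n\in I$ and $y_n\to x$ such that
\[
\limsup_nF_{\gamma_n}(y_n)\le0
\qquad\text{and}\qquad
\abs{F_{\gamma_n}'(y_n)(e_\mu)}\to a.
\]
Each $F_\gamma$ is continuous and positive at $x$, so each value of $\gamma_n$
occurs finitely often. Thus $y_n(\gamma_n)\to0$. By \eqref{eq:coercive}, the
vectors $u_n=y_n-x_{\gamma_n}$ tend to zero, and so $x_{\gamma_n}\to x$.

We differentiate the four terms of \eqref{eq:tile-function} at $y_n$ in the
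direction $e_\mu$. The contribution of the first term tends to zero by
\ref{item:growth}. The fourth contributes nothing once $\gamma_n\ne\mu$.
Suppose that the third contributes for infinitely many $n$. By
\ref{item:collar}, we have $\mu\in I$, and for these $n$ we have $\gamma_n<\mu$
and
\[
g(\gamma_n,\mu)<y_n(\mu)=u_n(\mu)\to0.
\]
Since $x_\mu(\gamma_n)\to0$, inequality \eqref{eq:width} forces
$\norm{x_\mu-x_{\gamma_n}}_2\to0$ along these $n$. Then $x=x_\mu\in T_\mu$,
contrary to the hypothesis.

Only the second term remains. The functionals
$\psi_n=\omega_{\gamma_n}'(P_{\gamma_n}u_n)$ therefore satisfy
$\abs{\psi_n(e_\mu)}\to a$. Fix $k\ge1$. By \eqref{eq:vertex-slope},
$\dist(\psi_n,K_k^{\gamma_n})\to0$. The set $K_k^{\gamma_n}$ is generated by $0$
and by functionals $\pm\frac12F_\xi'(x_{\gamma_n})$ with
$F_\xi(x_{\gamma_n})\le2^{-k}$. Once $\norm{x_{\gamma_n}-x}\le2^{-k}$, every
$\psi\in K_k^{\gamma_n}$ thus satisfies $\abs{\psi(e_\mu)}\le a(2^{-k})/2$.
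It follows that $a\le a(2^{-k})/2$. Letting $k\to\infty$ gives $a\le a/2$, a
contradiction.
\end{proof}

\begin{lemma}\label{lem:extension}
Every stage of length $\lambda<\kappa$ is the restriction of a stage of length
$\lambda+1$.
\end{lemma}

\begin{proof}
If $x_\lambda\notin X_\lambda$, or if $x_\lambda$ belongs to some $T_\gamma$,
keep $I$, $g$ and the functions $\omega_\gamma$ unchanged.

Otherwise, add $\lambda$ to $I$ and define $g(\gamma,\lambda)$ by
\ref{item:widths}. The vector $x_\lambda$ differs from each earlier $x_\gamma$
with $\gamma\in I$, because $x_\gamma\in T_\gamma$. Inequality \eqref{eq:width}
follows from \eqref{eq:coercive}. So we have a system of length $\lambda+1$.
Consider the families in \ref{item:vertex} for $\beta=\lambda$. By
\eqref{eq:slope}, $\norm{\phi_\gamma}\le20$. Lemma~\ref{lem:decay}, applied with
$x=x_\lambda$, shows that
\[
\lim_{k\to\infty}\ \sup_{\phi\in K_k^\lambda}\abs{\phi(e_\mu)}=0
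\qquad\text{for every }\mu<\lambda.
\]
Hence $\bigcap_kK_k^\lambda=\set{0}$. The space $X_\lambda^*$ is strictly convex
by \ref{item:dual}, so Lemma~\ref{lem:vertex} supplies $\omega_\lambda$.

In both cases, \ref{item:active}--\ref{item:vertex} hold for $\beta=\lambda$ by
construction, and for $\beta<\lambda$ by coherence.
\end{proof}

\section{The tiling}\label{sec:tiling}

\begin{proof}[Proof of Theorem~\ref{thm:tiling}]
Start with the empty stage, for which $X_0=\set{0}$, and apply
Lemma~\ref{lem:extension} at successor ordinals. At a limit ordinal
$\lambda\le\kappa$, take the union of the earlier data. This union is a system,
so Section~\ref{sec:coherent} provides the Banach space $X_\lambda$ with its
smooth functions $\rho$ and $Q_\gamma$. By coherence and \eqref{eq:support},
conditions \ref{item:active}--\ref{item:vertex} for $\beta<\lambda$ are
inherited from the stage of length $\beta+1$. We arrive at a stage of length
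$\kappa$. Put $X=X_\kappa$. Its basis has cardinality $\kappa$, so its density
is $2^{\aleph_0}$.

The sets $T_\gamma\subset X$, $\gamma\in I$, are closed and convex. They are
pairwise disjoint by Lemma~\ref{lem:disjoint}. To see that they cover $X$, let
$y\in X$ and choose $\beta$ with $y=x_\beta$. By \eqref{eq:schedule} and
\eqref{eq:initial}, $y\in X_\beta$. If $\beta\in I$, then $y\in T_\beta$.
If $\beta\notin I$, then \ref{item:active} puts $y$ in an earlier $T_\gamma$.

Fix $\gamma\in I$. We already know that $T_\gamma$ lies in a ball of radius $1$.
At the point $c=x_\gamma+e_\gamma/16$, the second and third terms of
\eqref{eq:tile-function} vanish. Since $\norm{e_\gamma}\le2$,
\[
F_\gamma(c)=\rho(e_\gamma/16)-1/16\le-1/32.
\]
By \eqref{eq:slope}, $T_\gamma$ contains the ball of radius $1/1280$ about $c$.
Since $F_\gamma$ is convex and takes a negative value, $\partial T_\gamma$ is
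its zero set.

Let $y\in\partial T_\gamma$. Then $F_\gamma'(y)\ne0$, because $y$ does not
minimize $F_\gamma$. If $F_\gamma'(y)(v)<0$, then $y+tv\in T_\gamma$ for small
$t>0$. Every functional which attains its maximum over $T_\gamma$ at $y$ is
therefore a nonnegative multiple of $F_\gamma'(y)$. Thus $T_\gamma$ is smooth.

Finally, let $y_n\in T_\gamma$ and $\dist((y+y_n)/2,\partial T_\gamma)\to0$.
By \eqref{eq:slope}, $F_\gamma((y+y_n)/2)\to0$. All terms of
\eqref{eq:tile-function} are convex, so
\[
\Delta_\rho(y-x_\gamma,y_n-x_\gamma)\le\Delta_{F_\gamma}(y,y_n)
\le-2F_\gamma\bigl((y+y_n)/2\bigr)\to0.
\]
By \ref{item:lur}, $y_n\to y$. Thus $T_\gamma$ is LUR.
\end{proof}

\section{The obstruction for balls}\label{sec:balls}
In Lemma~\ref{lem:decay}, a slope was halved whenever it passed from one tile to
the next. Between smooth balls it passes with a change of sign and almost no
loss, and this leads to a contradiction.

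In this section, $Y$ is a Banach space of dimension at least two with a smooth
unit ball, and we suppose that $Y$ is tiled by closed balls. For a tile $T$ with
centre $c$ and for $x\in\partial T$, let $n_T(x)$ be the unique norm one
functional which norms $x-c$. If $\norm{\phi_i}=1$, then
\begin{equation}\label{eq:smulian}
\sup\nolimits_T\phi_i-\phi_i(x)\to0
\quad\Longrightarrow\quad
\phi_i\to n_T(x)\text{ weak}^*,
\end{equation}
because every weak$^*$ cluster point of $(\phi_i)$ norms $x-c$.

For distinct tiles $T$ and $T'$, there is a norm one functional $\phi$ with
$\sup_T\phi\le\inf_{T'}\phi$. We say that $\phi$ separates $T$ from $T'$.
For $x\in T$ and $y\in T'$, it satisfies
\begin{equation}\label{eq:separation}
\sup\nolimits_T\phi-\phi(x)\le\norm{x-y},
\qquad
\sup\nolimits_{T'}(-\phi)+\phi(y)\le\norm{x-y}.
\end{equation}
A common point $x$ of $T$ and $T'$ is thus on both boundaries, and
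$n_T(x)=-n_{T'}(x)$. In particular, no point belongs to three tiles.

Call a point \emph{singular} if each of its neighbourhoods meets infinitely many
tiles. If $x\in\partial T$ is not singular, the tiles containing $x$ cover a
neighbourhood of $x$. There is then exactly one other tile containing $x$, and
near $x$ the two tiles coincide with the two closed half-spaces bounded by
$x+\ker n_T(x)$.

\begin{lemma}\label{lem:slide}
Let $T$ be a tile of radius $r$, let $y\in\partial T$, and let $\delta>0$.
Assume that $\delta>r$, or that some singular point is at distance less than
$\delta/3$ from $y$. Then there is a singular point $z\in\partial T$ with
$\norm{z-y}\le\delta$ and $n_T(z)=n_T(y)$.
\end{lemma}

\begin{proof}
Put $\psi=n_T(y)$ and $D=\set{z\in y+\ker\psi\mid\norm{z-y}\le\delta}$. Every
point of $D\cap T$ is a boundary point of $T$ with normal $\psi$. Suppose that
none of them is singular. By the local description above, $D\cap T$ is open and
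closed in $D$, and the second tile is locally constant on it. As $D$ is
connected, $D\subset T\cap T'$ for a single tile $T'\ne T$. The diameter of $D$
is $2\delta$, so both tiles have radius at least $\delta$. In particular,
$\delta\le r$.

Let $c$ be the centre of $T$. Let $\norm{w}<\delta/3$, and assume that
$t=-\psi(w)\ge0$. Then $t/r\le1/3$, and
\[
y+w=\frac tr\,c+\Bigl(1-\frac tr\Bigr)(y+w'),
\qquad\text{where}\quad
w'=\frac{w+t(y-c)/r}{1-t/r}.
\]
We have $\psi(w')=0$ and $\norm{w'}\le3\norm{w}<\delta$. So $y+w'\in D$ and
$y+w\in T$. In the same way, $y+w\in T'$ if $\psi(w)\ge0$. The open ball of
radius $\delta/3$ about $y$ is therefore covered by $T$ and $T'$. It meets no
other tile and contains no singular point. Both alternatives in the hypothesis
fail, a contradiction.
\end{proof}

\begin{lemma}\label{lem:flip}
Let $T$ be a tile and let $x\in\partial T$ be singular. There are distinct tiles
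$S_i$ and singular points $z_i\in\partial S_i$ such that $z_i\to x$ and
$n_{S_i}(z_i)\to-n_T(x)$ weak$^*$.
\end{lemma}

\begin{proof}
Choose distinct tiles $S_i\ne T$ and points $y_i\in S_i$ with $y_i\to x$. Let
$\phi_i$ separate $T$ from $S_i$. By \eqref{eq:separation} and
\eqref{eq:smulian}, $\phi_i\to n_T(x)$ weak$^*$. The second inequality in
\eqref{eq:separation} allows us to apply \eqref{eq:br} to $S_i$, $y_i$ and
$-\phi_i$, with $\varepsilon=\norm{x-y_i}$. After normalizing the resulting
functionals, we obtain for large $i$ points $w_i\in\partial S_i$ such that
\[
w_i\to x
\qquad\text{and}\qquad
\norm{n_{S_i}(w_i)+\phi_i}\to0.
\]
Lemma~\ref{lem:slide}, with $\delta=3\norm{w_i-x}+1/i$, replaces $w_i$ by a
singular point $z_i$ with the same normal, and $z_i\to x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:balls}]
Take any tile $T_0$. By Lemma~\ref{lem:slide}, it has a singular boundary point
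$z_0$. Choose $v\in Y$ with $n_{T_0}(z_0)(v)=1$. We construct distinct tiles
$T_k$ and singular points $z_k\in\partial T_k$ such that
\[
(-1)^kn_{T_k}(z_k)(v)>1/2.
\]
Given $T_k$ and $z_k$, use \eqref{eq:smulian} to choose $\delta_k\in(0,2^{-k})$
such that, for norm one functionals $\phi$,
\begin{equation}\label{eq:sign}
\sup\nolimits_{T_k}\phi-\phi(z_k)\le\delta_k
\quad\Longrightarrow\quad
(-1)^k\phi(v)>1/2.
\end{equation}
Lemma~\ref{lem:flip} then provides $T_{k+1}$ and $z_{k+1}$ with
$\norm{z_{k+1}-z_k}\le2^{-k-1}\min_{j\le k}\delta_j$.

By completeness, $z_k$ converges to a point $z$, and
$\norm{z-z_k}\le\delta_k$. Let $T$ be a tile containing $z$. For large $k$ we
have $T_k\ne T$, so $z\in\partial T$. Let $\phi_k$ separate $T_k$ from $T$.
The first inequality in \eqref{eq:separation} and \eqref{eq:sign} give
$(-1)^k\phi_k(v)>1/2$. The second inequality and \eqref{eq:smulian} give
$\phi_k(v)\to-n_T(z)(v)$. These two conclusions are incompatible.
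\end{proof}

By \cite{dv2017} and Theorem~\ref{thm:balls}, balls which tile a Banach space of
dimension at least two can be neither LUR nor smooth. Our arguments do not
decide the case of strict convexity.

\begin{problem}\label{prob:rotund}
Is there a strictly convex Banach space of dimension at least two which is tiled
by closed balls?
\end{problem}

\end{document}
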